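\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\operatorname{err}}

\title{On Chen's continuity path in higher degree:\\ openness without closedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Calabi's problem asks when a K\"ahler class contains a constant scalar curvature K\"ahler (cscK) metric. In \cite{Chen}, X.-X. Chen proposed to reach such a metric along a continuity path twisted by a closed positive $(k,k)$-form. His main theorem is that the path is open when $k=1$. He conjectured that, in every degree, it can be solved exactly as long as the twisted K-energy is proper. For $k=1$ this is now a theorem of Chen and Cheng. In this paper we prove that openness and the necessary part of the conjecture hold in every degree, but that \emph{the sufficient part is false}. The path can break down while the energy is still coercive.

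\subsection{A brief account of the path}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. We write $dd^c=\sqrt{-1}\partial\bar\partial$ and
\[
\cH=\{\varphi\in C^\infty(M):\omega_\varphi=\omega+dd^c\varphi>0\},\qquad
R_\varphi\,\omega_\varphi^n=n\,\mathrm{Ric}(\omega_\varphi)\wedge\omega_\varphi^{n-1}.
\]
Let $1\le k\le n$. A real $(k,k)$-form $\mu$ is \emph{semipositive} if $\mu\wedge\eta^{n-k}\ge0$ for all $(1,1)$-forms $\eta\ge0$, and \emph{positive} if $\mu-\delta\omega^k$ is semipositive for some $\delta>0$. The case considered in \cite{Chen} is $\mu=\chi^k$ with $\chi$ K\"ahler. For a smooth closed positive $\mu$, the path is
\begin{equation}\label{path}
G_t(\varphi):=t\,(R_\varphi-\underline R)-(1-t)\Big(\frac{\mu\wedge\omega_\varphi^{n-k}}{\omega_\varphi^n}-\underline\mu\Big)=0,
\end{equation}
where the underlined constants are the averages. Its solutions are the \emph{twisted cscK metrics}. They are the critical points of the \emph{twisted K-energy} $E_{\mu,t}$, defined by $E_{\mu,t}(0)=0$ and $dE_{\mu,t}(u)=-\int_MuG_t(\varphi)\,\omega_\varphi^n$. Set
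\[
\cT=\{t\in[0,1):\ \eqref{path}\text{ has a solution in }\cH\}.
\]
We call $E_{\mu,t}$ \emph{coercive} if $E_{\mu,t}\ge\delta J-C$ on $\cH$ for some $\delta,C>0$, where $J$ is Aubin's functional. By Darvas \cite{Darvas}, this means at least linear growth in the $L^1$ geodesic distance on normalized potentials. As in the proofs of \cite{Chen} and in \cite{CC}, this is the distance meant below.

\begin{conj}[{Chen \cite[Conjecture 6.5]{Chen}}]\label{conj}
Let $\mu=\chi^k$ and $0<t<1$. Then $t\in\cT$ precisely when $E_{\mu,t}$ is proper with respect to the geodesic distance.
\end{conj}

For $k=1$, openness at $t\in(0,1)$ is \cite[Theorem 1.5]{Chen}, and openness at $t=0$ is due to Hashimoto \cite{Hashimoto} and Zeng \cite{Zeng}. Chen and Cheng \cite{CC} proved closedness under properness, which together with the work of Berman--Darvas--Lu \cite{BDL} gives the conjecture. This is the analytic basis of the recent uniform Yau--Tian--Donaldson theorems \cite{BJ,DZ,Trusiani}.

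Much less is known for $k\ge2$. Openness is stated in \cite[Theorem 6.3]{Chen} without a separate proof, and the necessary part of the conjecture is proved there for $k=n$. Recently Sha \cite{Sha} proved that coercivity is equivalent to existence when $k=n$, $t=\frac12$ and $\underline\mu=\underline R$. We know of no earlier result on the sufficient part for $1<k<n$.

\subsection{Main results}

\begin{theo}[Openness]\label{thmA}
Let $1\le k\le n$ and let $\mu$ be any closed positive $(k,k)$-form. Then $\cT$ is open in $[0,1)$. For each $t\in\cT$ the twisted cscK metric is unique, and $E_{\mu,t}$ is coercive.
\end{theo}

The proof follows the lines of \cite{Chen,Hashimoto,Zeng,BB}. Our main theorem shows that the converse fails.

\begin{theo}[Coercivity without existence]\label{thmB}
There is an absolute constant $N$ with the following property. Let $N\le k\le n-N$, let $X$ be any compact connected K\"ahler manifold of dimension $n$, and let $t_0\in(0,1)$. Then there are a blowup $M$ of $X$ at finitely many points and a smooth K\"ahler form $\chi$ on $M$ such that, for $\omega=\chi$ and $\mu=\chi^k$:
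\begin{enumerate}
\item $E_{\mu,t}$ is coercive for every $t\in[0,t_0]$;
\item Equation \eqref{path} has no smooth solution at $t=t_0$;
\item it has a solution at $t=t_0$ which is continuous on $M$ and is a smooth K\"ahler potential away from one point, where $\omega_\varphi^n/\chi^n$ tends to infinity.
\end{enumerate}
If $X$ is projective, then $[\chi]$ can be taken rational.
\end{theo}

In these examples $\varphi=0$ solves \eqref{path} at $t=0$. The two theorems therefore give the following.

\begin{cor}
Conjecture \ref{conj} is false whenever $N\le k\le n-N$, even for polarized blowups of $\mathbb{CP}^n$. The path starting from $\chi$ exists on a maximal interval $[0,t_*)$ with $0<t_*<1$, and has no solution at $t_*$, although $E_{\mu,t}$ is coercive for all $t\in[0,t_*]$.
\end{cor}

The reason is a scaling. Suppose that a K\"ahler potential has degree $1$ under a weighted dilation, and that $k$ of the functions $|z_i|^2$ have degree $\alpha$. The scalar curvature then has degree $-1$ and the twisting term has degree $k(\alpha-1)$. These agree when $\alpha=(k-1)/k$, which is positive only for $k\ge2$. In Section \ref{cone} we find a K\"ahler cone with these weights that solves the limiting equation. In Section \ref{glue} we insert it into $X$ and cancel the resulting error by blowing up many points. The convexity results of Section \ref{convex} then show that this singular solution forces coercivity and excludes a smooth solution.

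The reduction of the cone to an ODE uses the momentum formalism of \cite{Abreu,HS}; see He--Li \cite{HL} for an earlier search for singular solutions of the untwisted equation. Each single blowup is handled as in Arezzo--Pacard \cite{AP} and Sz\'ekelyhidi \cite{Sz}; see also Brown \cite{Brown}. The idea of cancelling a large error by a dense family of small surgeries goes back to Taubes \cite{Taubes}, and its analogue for cscK metrics and blowups was suggested by Donaldson.

\subsection{Related problems}

We do not compute $N$. Apart from the conditions $k,n-k\ge2$, the restriction on the degree is used only in Lemma \ref{start}. Our argument leaves the following open.

\begin{ques}
Does Conjecture \ref{conj} hold for $k=2$, or for $k=n-1$? What is the smallest dimension in which it fails?
\end{ques}

\section{Convexity and coercivity}\label{convex}

For a closed real $(k,k)$-form $\nu$ put
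\[
I_\nu(\varphi)=\frac1{n-k+1}\sum_{j=0}^{n-k}\int_M\varphi\,\nu\wedge\omega_\varphi^j\wedge\omega^{n-k-j},
\qquad dI_\nu(u)=\int_Mu\,\nu\wedge\omega_\varphi^{n-k}.
\]
Let $I$ be this functional for $k=0$ and $\nu=1$, and let $E$ be the K-energy. Then
\[
J(\varphi)=\int_M\varphi\,\omega^n-I(\varphi),\qquad E_{\mu,t}=tE+(1-t)(I_\mu-\underline\mu I).
\]
The numbers $a_j=\int\varphi\,\omega_\varphi^j\wedge\omega^{n-j}$, $0\le j\le n$, are nonincreasing and have mean $I$. Hence $J=a_0-I\le n(I-a_n)$. For $k\ge1$ it follows that
\begin{equation}\label{IJ}
I_{\omega^k}-I\ \ge\ \frac{a_0+\dots+a_{n-1}}n-I=\frac{I-a_n}n\ \ge\ \frac J{n^2}.
\end{equation}
Fix $t\in[0,1)$ and a closed positive $\mu$, and write $\err(\varphi)=\int_M|G_t(\varphi)|\,\omega_\varphi^n$.

\begin{lem}\label{slope}
For $\varphi_0,\varphi\in\cH$,
\begin{equation}\label{sub}
E_{\mu,t}(\varphi)-E_{\mu,t}(\varphi_0)\ge-\err(\varphi_0)\sup|\varphi-\varphi_0|.
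\end{equation}
Moreover, for each closed real $(k,k)$-form $\nu$ there is $\delta=\delta(\mu,\nu,t)>0$ with the following property. If $\varphi\le\varphi_0$ and $\nu\wedge\omega_{\varphi_0}^{n-k}\ge\omega_{\varphi_0}^n$, then one may add $\delta\,[(I_\nu-I)(\varphi)-(I_\nu-I)(\varphi_0)]$ to the right side of \eqref{sub}.
\end{lem}

\begin{proof}
Let $v$ be the initial velocity of the $C^{1,1}$ geodesic from $\varphi_0$ to $\varphi$ \cite{Chen00}. It lies between the minimum and the maximum of $\varphi-\varphi_0$. The convexity theorem of Berman--Berndtsson and their slope inequality \cite[Lemma 3.5]{BB} give
\[
E(\varphi)-E(\varphi_0)\ge-\int_Mv\,(R_{\varphi_0}-\underline R)\,\omega_{\varphi_0}^n .
\]
Since $I$ is affine along the geodesic, $I(\varphi)-I(\varphi_0)=\int v\,\omega_{\varphi_0}^n$.

Let $\delta\ge0$ be such that $\nu'=(1-t)\mu-\delta\nu$ is semipositive. The geodesic defines a $(1,1)$-form $\Omega\ge0$ on the product of $M$ with a strip. The Laplacian of $I_{\nu'}$ on the strip is a positive multiple of the fibre integral of $\nu'\wedge\Omega^{n-k+1}\ge0$. So $I_{\nu'}$ is convex, and $I_{\nu'}(\varphi)-I_{\nu'}(\varphi_0)\ge\int v\,\nu'\wedge\omega_{\varphi_0}^{n-k}$. Adding up,
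\[
E_{\mu,t}(\varphi)-E_{\mu,t}(\varphi_0)\ge-\int_M vG_t(\varphi_0)\,\omega_{\varphi_0}^n
+\delta\Big(I_\nu(\varphi)-I_\nu(\varphi_0)-\int_M v\,\nu\wedge\omega_{\varphi_0}^{n-k}\Big).
\]
The choice $\delta=0$ gives \eqref{sub}. Under the extra hypotheses $v\le0$, so the last integral is at most $\int v\,\omega_{\varphi_0}^n=I(\varphi)-I(\varphi_0)$.
\end{proof}

\begin{prop}\label{criterion}
Suppose that $\varphi_j\in\cH$ converge uniformly to $\varphi_\infty$, and that $\err(\varphi_j)\to0$.
\begin{enumerate}
\item Any smooth solution of \eqref{path} differs from $\varphi_\infty$ by a constant.
\item Suppose that, for some K\"ahler form $\omega'\in[\omega]$, the form $\nu=\omega'^k+\frac1{2n^2}\omega^k$ satisfies $\nu\wedge\omega_{\varphi_j}^{n-k}\ge\omega_{\varphi_j}^n$ for all $j$. Then $E_{\mu,t}$ is coercive.
\end{enumerate}
\end{prop}

\begin{proof}
(1) After changing the reference metric, we may assume that the smooth solution is $0$. Apply Lemma \ref{slope} with base point $0$ and $\nu=\omega^k$ to $\varphi_j-\sup\varphi_j$, and apply \eqref{sub} with base point $\varphi_j$. With \eqref{IJ} this gives
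\[
\delta n^{-2}J(\varphi_j)\le E_{\mu,t}(\varphi_j)-E_{\mu,t}(0)\le\err(\varphi_j)\sup|\varphi_j|\to0 .
\]
Since $J$ dominates the Dirichlet energy, $\varphi_\infty$ is constant.

(2) Normalize $\varphi\in\cH$ by $\sup\varphi=\inf_j\inf_M\varphi_j$. The K-energy is the sum of a nonnegative entropy and terms which are bounded on uniformly bounded potentials. Hence $E_{\mu,t}(\varphi_j)$ is bounded below. Letting $j\to\infty$ in Lemma \ref{slope} with base point $\varphi_j$, we get
\[
E_{\mu,t}(\varphi)\ge\delta(I_\nu-I)(\varphi)-C .
\]
Write $\nu=(1+\frac1{2n^2})\omega^k+dd^c\Xi$ with $\Xi$ smooth. The functional
\[
I_{dd^c\Xi}(\varphi)=\frac1{n-k+1}\int_M\Xi\wedge(\omega_\varphi^{n-k+1}-\omega^{n-k+1})
\]
is bounded on $\cH$, and our normalization gives $I\ge-J-C$. So \eqref{IJ} yields $I_\nu-I\ge J/(2n^2)-C$.
\end{proof}

A constant sequence gives the uniqueness and coercivity in Theorem \ref{thmA}.

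\section{Deformation}

We now finish the proof of Theorem \ref{thmA}. Put $\sigma=\mu\wedge\omega_\varphi^{n-k}/\omega_\varphi^n$ and $\langle\nabla u,\nabla v\rangle\,\omega_\varphi^n=n\,du\wedge d^cv\wedge\omega_\varphi^{n-1}$. Define a self-adjoint operator $P$ by
\[
\int_MvPu\;\omega_\varphi^n=\int_M\sigma\langle\nabla u,\nabla v\rangle\,\omega_\varphi^n-(n-k)\int_Mdu\wedge d^cv\wedge\mu\wedge\omega_\varphi^{n-k-1}.
\]
For $u=v$ the total integrand is $|\nabla u|^2\mu\wedge\eta^{n-k}$, where $\eta=\omega_\varphi-du\wedge d^cu/|\nabla u|^2$ is semipositive of rank $n-1$. Thus $P$ is elliptic of second order, and positive modulo constants. Integration by parts shows that the variation of $\sigma$ is $Pu+\langle\nabla\sigma,\nabla u\rangle$. Let $\mathcal L\ge0$ be the real part of the Lichnerowicz operator. Then
\begin{equation}\label{lin}
DG_t(u)=-t\mathcal Lu-(1-t)Pu+\langle\nabla G_t,\nabla u\rangle .
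\end{equation}
We solve $G_t(\varphi)=c$ for a normalized $\varphi$ and a constant $c$, which is then automatically zero. At a solution with $0<t<1$ the linearization in $(\varphi,c)$ is invertible by \eqref{lin}, so the implicit function theorem applies.

Now let $\varphi_0$ be a solution at $t=0$. Inverting $P$ repeatedly gives, for each $l$, a potential $\varphi_{l,t}=\varphi_0+tu_1+\dots+t^lu_l$ with $G_t(\varphi_{l,t})=O(t^{l+1})$ in every norm. At $\varphi_{l,t}$, for small $t>0$ and $u$ of mean zero, \eqref{lin} gives
\[
\|u\|_{H^1}+|c|\le C\|DG_t(u)-c\|_{L^2}.
\]
Fix $j>n$. Elliptic estimates give $t\|u\|_{H^{j+4}}\le C(\|DG_t(u)\|_{H^j}+\|u\|_{H^{j+2}})$. The linearization has index zero. By interpolation it therefore has an inverse $H^j\to H^{j+4}\times\mathbb R$ of norm at most $C_lt^{-m}$, with $m$ independent of $l$. The second derivative of $G_t$ is bounded uniformly in $t$. For $l\ge2m$, the contraction principle gives a solution for all small $t>0$, and it is smooth by elliptic regularity. This proves Theorem \ref{thmA}.

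\section{A twisted K\"ahler cone}\label{cone}

Write $n=k+b$ with $k,b\ge2$, and let $(z,w)\in\C^k\times\C^b$. For a parameter $S>0$ put
\[
\alpha=\frac{k-1}k,\qquad\beta=1+\frac{1+S}b,\qquad\Theta_\tau(z,w)=(\tau^{\alpha/2}z,\tau^{\beta/2}w),\qquad\chi_0=dd^c|z|^2 .
\]

\begin{theo}\label{thmcone}
There is $N$ such that the following holds for $k,b\ge N$ and $s>0$. For some $S>0$ there is a continuous function $\Phi$ on $\C^n$, which is smooth, positive and strictly plurisubharmonic away from $0$, such that $\Phi\circ\Theta_\tau=\tau\Phi$ and
\begin{equation}\label{coneeq}
R_{dd^c\Phi}\,(dd^c\Phi)^n=s\,\chi_0^k\wedge(dd^c\Phi)^{n-k}\qquad\text{on }\C^n\setminus\{0\}.
\end{equation}
\end{theo}

Rescaling $z$ multiplies $s$ by an arbitrary positive constant, while rescaling $w$ leaves \eqref{coneeq} unchanged. So it suffices to solve \eqref{coneeq} for some $s>0$.

\subsection{Reduction to an ODE}

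Put $\rho_1=\log|z|^2=\alpha r_1$ and $\rho_2=\log|w|^2=\beta r_2$. We look for $\Phi=\exp(r_2+\psi(r_1-r_2))$ with $\psi$ strictly convex. Use $x=\psi'\in(0,1)$ as the variable and set $\theta(x)=\psi''$. Then
\[
\nabla_r\Phi=\Phi\,(x,1-x),\qquad
\nabla_r^2\Phi=\Phi\begin{pmatrix}x^2+\theta&x(1-x)-\theta\\x(1-x)-\theta&(1-x)^2+\theta\end{pmatrix}.
\]
Suppose that
\begin{equation}\label{bc}
\theta\in C^\infty[0,1],\quad\theta>0\text{ on }(0,1),\quad\theta(0)=\theta(1)=0,\quad\theta'(0)=\alpha,\quad\theta'(1)=-\beta .
\end{equation}
Since $d(r_1-r_2)=dx/\theta$, the function $e^{\alpha(r_1-r_2)}=|z|^2|w|^{-2\alpha/\beta}$ is a smooth coordinate on $[0,1)$. In this coordinate $\psi$ is smooth with positive derivative. Hence $\Phi=|w|^{2/\beta}e^\psi$ is smooth and strictly plurisubharmonic across $\{z=0,\ w\ne0\}$. The same holds across $\{w=0,\ z\neq0\}$ by symmetry.

Let $X_i=\partial\Phi/\partial\rho_i$, $H=\nabla^2_\rho\Phi$ and $\varpi=X_1^{k-1}X_2^{b-1}$. The volume density of $dd^c\Phi$ is $\varpi\, e^{-k\rho_1-b\rho_2}\det H$. With $\partial_i=\partial/\partial X_i$, the Laplacian on invariant functions is $\varpi^{-1}\partial_i(\varpi H_{ij}\partial_j)$. This gives the formula of Abreu type
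\[
R=\frac{k(k-1)}{X_1}+\frac{b(b-1)}{X_2}-\varpi^{-1}\partial_i\partial_j(\varpi H_{ij}).
\]
Let $p$ be the multiple of $x^{k-1}(1-x)^{b-1}$ with $\int_0^1p=1$, and put
\[
q=x(1-x)p,\qquad Q=\theta p .
\]
Substituting the Hessian above, we find $\Phi\,pR=f-Q''$, where
\begin{equation}\label{f}
f=p\Big(\frac{\alpha k(k-1)}x+\frac{\beta b(b-1)}{1-x}-n(n-1)\Big)=q''-p'+S\,\frac{(b-1)p}{1-x}.
\end{equation}
The nonzero eigenvalues of $\chi_0$ relative to $dd^c\Phi$ are
\[
\frac{\alpha|z|^2}{\Phi x}\quad(k-1\text{ times}),\qquad\frac{\alpha^2|z|^2}\Phi\Big(1+\frac{(1-x)^2}\theta\Big).
\]
The ratio $|z|^{2k}/\Phi^{k-1}$ is a function of $x$ with logarithmic derivative $(k-1)(1-x)/\theta$. Write a positive multiple of it as $V=x^{k-1}W$. Up to the value of $s$, Equation \eqref{coneeq} becomes
\begin{equation}\label{ode}
Q''=f-m,\qquad m=(k-1)pW\Big(1+\frac{1-x}x\,\frac qQ\Big),\qquad\frac{W'}W=\frac{k-1}x\Big(\frac qQ-1\Big).
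\end{equation}
We must solve \eqref{ode} with $W>0$ and \eqref{bc}. The system implies
\begin{equation}\label{m}
\frac{V'}V=\frac{(k-1)q}{xQ}>0,\qquad m=(n-1)pW+\big((1-x)pW\big)' .
\end{equation}
The measure $(b-1)p\,dx/(1-x)$ has mass $n-1$ and mean $x_0=k/(n-1)$. Therefore
\begin{equation}\label{moments}
\int_0^1f=S(n-1),\qquad\int_0^1(\xi-x)f(\xi)\,d\xi=1-S(n-1)(x-x_0).
\end{equation}

\subsection{Shooting}

Let $Q_0(x)=\int_0^x(x-\xi)f(\xi)\,d\xi$, so that $Q_0/q=\alpha+O(x)$. For $\lambda\ge0$ consider
\[
Q=Q_0-\int_0^x(x-\xi)\,m\,d\xi,\qquad W=\lambda x\exp\int_0^x\Big(\frac{(k-1)q}Q-k\Big)\frac{d\xi}\xi .
\]
Write $Q/q=\alpha+x\vartheta$. A bounded change of $\vartheta$ changes $m$ by $O(x^k)$, and hence changes the new value of $\vartheta$ by $O(x)$. So these formulas define a contraction on a ball of bounded holomorphic functions on a small disc. We obtain a solution of \eqref{ode}, analytic at $0$ and continuous in $(S,\lambda)$, which satisfies \eqref{bc} at $x=0$.

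Call this solution \emph{global} if it continues to $(0,1)$ with $Q>0$. In that case
\begin{equation}\label{mass}
Q(1):=\lim_{x\to1}Q=Q_0(1)-\int_0^1(1-\xi)\,m\,d\xi\ge0 .
\end{equation}
Call it \emph{critical} if moreover $Q(1)=0$. A critical solution has $Q'(1)=\int_0^1(f-m)\le0$.

\begin{lem}\label{critical}
Suppose that $Q_0>0$ on $(0,1]$ for $S=S_0$. Then for each $S\ge S_0$ there is exactly one critical solution. Its parameter $\lambda(S)$ is positive and continuous.
\end{lem}

\begin{proof}
Since $Q_0$ increases with $S$, the solution with $\lambda=0$ is global and has $Q(1)>0$. The parameters with these two properties form an open set, because the system is regular up to $x=1$ while $Q>0$. A global solution has $Q\le Q_0$. Hence $W\ge\lambda W_0$ for a positive function $W_0$ depending only on $S$, and \eqref{mass} bounds $\lambda$ locally uniformly in $S$.

Next we show that the global parameters form a closed set. Take a sequence of them converging to $(S,\lambda)$ with $\lambda>0$. By \eqref{mass}, the functions $Q$ are uniformly Lipschitz on compact subsets of $[0,1)$. The increasing functions $V$ are uniformly bounded there too, since $m\ge(k-1)pW$. By \eqref{m}, the integrals of $1/Q$ over compact subsets of $(0,1)$ are then uniformly bounded. So $Q$ is locally uniformly bounded away from zero on $(0,1)$, and the limit is global.

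Thus for each $S$ there is a largest global $\lambda$, and it is positive and critical. If $\lambda_1<\lambda_2$ are both global, then $m_1<m_2$ near $0$, since $m\sim k\lambda p$. As long as this inequality holds, we have $Q_1>Q_2$ and $W_1<W_2$, so by \eqref{ode} it persists. Hence $Q_1(1)>Q_2(1)$, which proves uniqueness. The critical parameters form a closed, locally bounded graph, which proves continuity.
\end{proof}

The next two lemmas show that the critical solution has $Q'(1)<0$ for one value of $S$, but not for large $S$.

\begin{lem}\label{start}
If $\min(k,b)$ is large enough, there is $S_0>0$ for which $Q_0>0$ on $(0,1]$ and the critical solution has $Q'(1)<0$.
\end{lem}

\begin{proof}
Put
\[
\Lambda=\sqrt{kb/n},\qquad\varsigma=\frac\Lambda{n-1},\qquad x=x_0+\varsigma y,\qquad S_0=\frac c\Lambda,
\]
where $c\in(0,1)$ is an absolute constant chosen below. Note that $\frac12\min(k,b)\le\Lambda^2\le\min(k,b)$. In this proof $o(1)$ refers to $\Lambda\to\infty$, and $C$ denotes absolute constants independent of $c$.

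Let $Z=\log\Lambda$ and $g(y)=(2\pi)^{-1/2}e^{-y^2/2}$. For $|y|\le Z$, both $x/x_0$ and $(1-x)/(1-x_0)$ equal $1+O(Z/\Lambda)$. Hence $(\log p)_{yy}=-1+O(Z/\Lambda)$, while $(\log p)_y=O(1/\Lambda)$ at $y=0$. With Stirling's formula we get, uniformly for $|y|\le Z$,
\begin{equation}\label{gauss}
\varsigma p=(1+o(1))g,\qquad q=(1+o(1))\Lambda g,\qquad\frac{\varsigma(k-1)}x=(1+o(1))\Lambda .
\end{equation}

We first check positivity. Let $P(x)=\int_0^xp$. By \eqref{f},
\[
Q_0\ge q-P+\max(0,cy),
\]
which is positive for $y>1/c$. Since $q'=(k-nx)p$, we have $q\ge(k-nx)P$, so $P/q$ is increasing. At $y=1/c$ we have $q>1$ for large $\Lambda$. Hence $P<q$ for $y\le1/c$, and $Q_0>0$ on $(0,1]$.

Now suppose that the critical solution has $Q'(1)=0$. Integrating from $x=1$, we get $Q=q+B-A$, where
\[
A=\int_x^1(\xi-x)\,m\,d\xi,\qquad B=\int_x^1p\,d\xi+S_0\int_x^1(\xi-x)\frac{(b-1)p}{1-\xi}\,d\xi .
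\]
The functions $m$ and $f$ have the same mass and first moment. So \eqref{moments} gives
\begin{equation}\label{Alow}
A\ge\int_0^1(\xi-x)\,m\,d\xi=1-cy .
\end{equation}
We shall contradict this by an upper bound for $A$ which does not depend on $c$.

Both $p$ and $p/(1-x)$ are log-concave, with logarithmic $y$-derivative at most $-\frac12$ for $y\ge1$. Hence $0\le B\le Cg$ for $1\le y\le Z$. On that interval we therefore have $Q\le2q$ and $A\le2q$. Put $U=\Lambda W$. From \eqref{ode}, \eqref{gauss} and the inequality $q/Q-1\ge(q-Q)/q$, we obtain
\begin{equation}\label{two}
A_{yy}=\varsigma^2m\ge\tfrac13gU,\qquad(\log U)_y\ge\frac A{2g}-C\qquad(1\le y\le Z).
\end{equation}
In particular $(\log U)_y\ge-C$. Thus for $1\le y\le Z-1$,
\[
A(y)\ge\frac13\int_y^{y+1/y}(y'-y)\,g(y')U(y')\,dy'\ge\frac{g(y)U(y)}{Cy^2}.
\]
Inserting this in \eqref{two} gives $(1/U)_y\le C/U-1/(Cy^2)$. We integrate over $[y,y+1]$ and use $1/U(y+1)>0$ to conclude that
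\[
U\le Cy^2\qquad\text{for }1\le y\le Y:=Z-2 .
\]
For fixed $y_0\ge1$, write
\[
A(y_0)=\int_{y_0}^Y(y-y_0)A_{yy}\,dy+A(Y)-(Y-y_0)A_y(Y).
\]
Since $A$ is positive, convex and decreasing, the last two terms add up to at most
\[
ZA(Y-1)\le CZ\Lambda\, g(Z-3)=o(1).
\]
By \eqref{m}, $A_{yy}=\varsigma pU+\Lambda^{-1}\big((1-x)\varsigma pU\big)_y$. Integrating the second term by parts, we obtain
\[
A(y_0)\le C\int_{y_0}^\infty y^3g\,dy+o(1).
\]
Choose the absolute constant $y_0$ so that the first term is less than $\frac14$, and set $c=1/(2y_0)$. For large $\Lambda$ this contradicts \eqref{Alow}.
\end{proof}

If a critical solution has $Q'(1)<0$, then $q/Q$ is bounded near $1$, so $V(1)$ and $Q'(1)$ are finite.

\begin{lem}\label{bound}
Fix $k,b,S_0$ as above. Among the critical solutions with $S\ge S_0$ and $Q'(1)<0$, both $S$ and $V(1)$ are bounded.
\end{lem}

\begin{proof}
We use the variable $u=1-x$. Multiply $p,q,f,m,Q$ by a common constant so that $p=u^{b-1}(1-u)^{k-1}$. The system becomes
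\begin{equation}\label{odeu}
\begin{aligned}
Q_{uu}&=\beta b(b-1)u^{b-2}(1-u)^{k-1}+u^{b-1}P_1(u)-u^{b-1}\big((k-1)V-uV_u\big),\\
-V_u/V&=(k-1)u^b(1-u)^{k-1}/Q,
\end{aligned}
\end{equation}
where $P_1$ is a polynomial independent of $\beta$. Now $Q(0)=0<Q_u(0)$, and $V$ decreases from $V(0)$ to $0$. By \eqref{m} and \eqref{moments},
\begin{equation}\label{ratio}
\int_0^1u^bV\le C\beta,\qquad
\frac{n\int_0^1u^bV}{(n-1)\int_0^1u^{b-1}V}=\frac{\int um}{\int m}<\frac{\int uf}{\int f}<\frac{b-1}{n-1}.
\end{equation}

Suppose that $\beta+V(0)\to\infty$ along a sequence. Define $\ell$ by $V(\ell)=\frac12V(0)$. Then $V(0)\ell^{b+1}\le C\beta$. This forces $\ell/\beta\to0$, since otherwise $\beta$ and $V(0)$ would be bounded along a subsequence. Put
\[
L=\beta\ell^b+\ell Q_u(0),\quad a=\frac{\beta\ell^b}L,\quad\kappa=\frac{V(0)\ell^{b+1}}L,\quad\hat Q(v)=\frac{Q(\ell v)}L,\quad\hat V(v)=\frac{V(\ell v)}{V(0)} .
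\]
Then $\hat Q(0)=0$, $\hat Q'(0)=1-a$, and
\begin{gather*}
\hat Q''=ab(b-1)v^{b-2}(1-\ell v)^{k-1}+O(\ell/\beta)\,v^{b-1}-\kappa v^{b-1}\big((k-1)\hat V-v\hat V'\big),\\
0\le-\hat V'/\hat V\le(k-1)(\ell/\beta)\,v^b/\hat Q .
\end{gather*}
Since $\hat Q(1)>0$ and $\hat V\ge\frac12$ on $[0,1]$, the numbers $\kappa$ are bounded. Hence $\hat Q\ge v^b-Cv^{b+1}$ on $[0,1]$, and $\hat Q''$ is bounded in $L^1_{\rm loc}$ and locally bounded above.

Pass to a subsequence with $(a,\kappa,\ell)\to(a_\infty,\kappa_\infty,\ell_\infty)$ and $\hat Q\to Q_\infty$ locally uniformly on $[0,1/\ell_\infty)$. The limit is nonnegative, locally semiconcave, and positive for small $v>0$. Let $v_1$ be its first positive zero, or $1/\ell_\infty$ if there is none. The inequality for $\hat V'$ shows that $\hat V\to1$ locally uniformly on $[0,v_1)$. So on $(0,v_1)$,
\[
Q_\infty''=v^{b-2}\big[a_\infty b(b-1)(1-\ell_\infty v)^{k-1}-\kappa_\infty(k-1)v\big].
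\]
The bracket is nonincreasing. Thus $Q_\infty'$, which starts nonnegative, first increases and then decreases, where either phase may be absent.

If $v_1<1/\ell_\infty$, then semiconcavity and $Q_\infty\ge0$ force $Q_\infty'(v_1)=0$. Then $Q_\infty'\ge0$ on $(0,v_1)$, which contradicts $Q_\infty(v_1)=0$. Hence $v_1=1/\ell_\infty$. As $\hat V(1)=\frac12$, we must have $\ell_\infty=1$. But then $V/V(0)\to1$ on $[0,1)$, so
\[
\frac{\int_0^1u^bV}{\int_0^1u^{b-1}V}\longrightarrow\frac b{b+1}>\frac{b-1}n ,
\]
contrary to \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcone}]
By Lemma \ref{critical} and Fatou's lemma, $\int_0^1m$ is lower semicontinuous in $S$ along the critical solutions. So the set of $S\ge S_0$ with $Q'(1)<0$ is open. By Lemmas \ref{start} and \ref{bound}, it has a bounded component $[S_0,S_*)$. At $S=S_*$ we have $Q(1)=Q'(1)=0$, and $V$ is bounded, by Lemma \ref{bound} and continuity.

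Integrate the first equation of \eqref{odeu} twice from $u=0$, and remove $V_u$ by parts. For certain polynomials $P_2,P_3$ we get
\[
\frac Q{u^b}=\beta+u\Big(P_2(u)+\int_0^1P_3(v)V(uv)\,dv\Big).
\]
Together with the second equation of \eqref{odeu}, this shows inductively that $V$ and $Q/u^b$ are smooth up to $u=0$. Hence \eqref{bc} holds.
\end{proof}

\section{Singular solutions on blowups}\label{glue}

Fix $N\le k\le n-N$, a K\"ahler form $\chi$ on $X$ and a point $o\in X$. Let $s=(1-t_0)/t_0$, and take $\Phi$ from Theorem \ref{thmcone}. For $a\in\mathbb R$ set
\[
\cF_a(\omega,\chi)=(R_\omega+a)\,\omega^n-s\,\chi^k\wedge\omega^{n-k}.
\]
We omit $\chi$ from the notation while it is fixed. Choose coordinates at $o$ in which $\chi=dd^c\phi$, where $\phi=|z|^2+|w|^2$ up to terms of third order. Since $k\alpha=k-1$ and $\beta>\alpha$, there is $\kappa\in(0,1)$ such that
\begin{equation}\label{scale}
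\tau^{1-n}\Theta_\tau^*\cF_a(\omega,\chi)=\cF_{\tau a}\big(\tau^{-1}\Theta_\tau^*\omega,\ \tau^{-\alpha}\Theta_\tau^*\chi\big),\qquad
\tau^{-\alpha}\Theta_\tau^*\chi=\chi_0+O(\tau^\kappa)
\end{equation}
in $C^\infty_{\rm loc}$ as $\tau\to0$.

Let $\varphi$ be continuous on $X$ and smooth on $X^*=X\setminus\{o\}$. We call $\omega=\chi+dd^c\varphi$ \emph{admissible} if it is K\"ahler on $X^*$ and its local potential $\Psi=\phi+\varphi-\varphi(o)$ satisfies
\[
\tau^{-1}\Psi\circ\Theta_\tau\to\Phi\quad\text{in }C^\infty_{\rm loc}(\C^n\setminus\{0\})\text{ as }\tau\to0.
\]
Admissible metrics exist. Indeed $\Phi(z,0)$ is a multiple of $|z|^{2/\alpha}$, and $2/\alpha>2$. So, after replacing $\Phi$ by $\Phi(z,cw)$ with $c$ small, we have $\Phi+2\delta<\phi$ near a small sphere around $o$, for some $\delta>0$. Inside this sphere we replace $\phi$ by a regularized maximum of $\phi$ and $\Phi+\delta$. This gives an admissible $\omega_0$ which equals $dd^c\Phi$ near $o$.

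\subsection{Deformation of the singular metric}

Extend $\Phi$ from a neighbourhood of $o$ to a positive smooth function on $X^*$. The metric $\Phi^{-1}\omega_0$ has a cylindrical end. Using its Sobolev spaces and a weight $\kappa'\in(0,\kappa)$ chosen below, define
\[
\cX=\{u:\ \Phi^{-1-\kappa'}u\in W^{3,4n}\},\qquad
\cY=\{(n,n)\text{-forms }g:\ \Phi^{1-n-\kappa'}g\in W^{-1,4n}\}.
\]
Smooth forms with compact support in $X^*$ are dense in $\cY$. Fix $\gamma=\frac14$, so that $W^{3,4n}\subset C^{2,\gamma}$.

Let $\omega$ be admissible, and put $\omega_u=\omega+dd^cu$ and $F=\log(\omega_u^n/\omega^n)$. Then
\begin{equation}\label{div}
R_{\omega_u}\omega_u^n=n\,\mathrm{Ric}(\omega)\wedge\omega_u^{n-1}-n\,d\big(d^cF\wedge\omega_u^{n-1}\big).
\end{equation}
Since $W^{1,4n}$ is a Banach algebra, \eqref{scale} and \eqref{div} show that $u\mapsto\cF_a(\omega_u)-\cF_a(\omega)$ is a smooth map from a neighbourhood of $0\in\cX$ to $\cY$.

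Weak solutions have the usual interior regularity. If $\cF_a(\omega_u)\in C^\gamma$, then \eqref{div} is an elliptic equation for $F$ with $C^\gamma$ data. It is both in divergence and in nondivergence form, since $\omega_u$ is closed. Schauder theory and uniqueness for the Dirichlet problem give $F\in C^{2,\gamma}$. Differentiating the Monge--Amp\`ere equation then gives $u\in C^{4,\gamma}$. Higher regularity follows in the same way, with estimates. In particular, by \eqref{scale}, $\omega_u$ is admissible whenever $u\in\cX$ is small and $\cF_a(\omega_u)$ is smooth and vanishes near $o$.

The linearization $L:\cX\to\cY$ is Fredholm for a suitable $\kappa'$. To see this, note from \eqref{scale} that $\Phi^{1-n}L\Phi$ converges along the end to a translation invariant elliptic operator, which is independent of $\omega$ and $a$. By Lockhart--McOwen \cite{LM}, such operators are Fredholm from weighted $W^{4,r}$ to weighted $L^r$, $1<r<\infty$, for all weights outside a discrete set determined by the limit. We apply this to the formal adjoint and dualize. For generic $\kappa'$, which we now fix, $L$ is then Fredholm from weighted $L^{4n}$ to weighted $W^{-4,4n}$. Uniform interior estimates show that $Lu\in\cY$ implies $u\in\cX$, and the claim follows.

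\begin{prop}\label{base}
There are an admissible $\omega_*$, a constant $a_*$, and a smooth $(n,n)$-form $h\ge0$ with compact support in $X^*$, with the following property. For all small $g\in\cY$ there are $u_g\in\cX$, $a_g\in\mathbb R$ and a diffeomorphism $T_g$ of $X$, depending continuously on $g$, such that
\begin{equation}\label{baseeq}
\cF_{a_g}(\omega_*+dd^cu_g)=(T_g)_*h+g,\qquad\|u_g\|_\cX+|a_g-a_*|+\|T_g-\mathrm{id}\|_{C^2}\le C\|g\|_\cY .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{coneeq} and \eqref{scale}, $\cF_0(\omega_0)\in\cY$. Choose a finite dimensional complement to the range of the linearization, consisting of smooth compactly supported forms $e$. The map $(u,e)\mapsto\cF_0(\omega_0+dd^cu)-e$ is a submersion at the origin, so its image contains a smooth compactly supported form. This gives an admissible $\omega_1$ with $\cF_0(\omega_1)$ compactly supported in $X^*$.

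Choose $a$ so large that $h_1=\cF_a(\omega_1)$ is positive on $X^*$. Near $o$ it equals $a\omega_1^n$, which lies in $\cY$ because $\kappa'<1$. Every smooth compactly supported top form of integral zero on $X^*$ is a Lie derivative $\mathcal L_\xi h_1$, with $\xi$ a compactly supported vector field. These forms and $\omega_1^n$ span a dense subspace of $\cY$. Therefore, for $\xi$ in a suitable finite dimensional space of such fields, the map
\[
(u,c,\xi)\longmapsto\cF_{a+c}(\omega_1+dd^cu)-(\exp\xi)_*h_1
\]
is a submersion at the origin. It has a smooth local right inverse.

Let $0\le\zeta\le1$ be a cutoff which equals $1$ near $o$. If its support is small enough, then it misses the supports of the fields $\xi$, and $-\zeta h_1$ lies in the domain of the right inverse. Evaluating the right inverse at $g-\zeta h_1$, we solve
\[
\cF_{a+c}(\omega_1+dd^cu)=(\exp\xi_g)_*\big((1-\zeta)h_1\big)+g .
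\]
Let $(\omega_*,a_*)$ be the solution for $g=0$. Put $h=(\exp\xi_0)_*((1-\zeta)h_1)$ and $T_g=\exp\xi_g\circ(\exp\xi_0)^{-1}$.
\end{proof}

\subsection{Blowing up one point}

A blowup lowers the total scalar curvature, and we use this to cancel $h$. Let $B_\varrho\subset\C^n$ be the ball $|Z|<\varrho$, and let $\omega_E=dd^c|Z|^2$. Let $\pi$ be the blowup of the origin, with exceptional divisor $D$. After magnifying lengths by $1/r$, our operator becomes
\[
\cF'(\omega,\chi)=R_\omega\omega^n+r^2(a\,\omega^n-s\,\chi^k\wedge\omega^{n-k}).
\]

\begin{lem}\label{surgery}
Given $K$, the following holds for all small $\eps$, all $0<r\le\eps$ and all $|a|\le K$. Let $\omega',\chi'$ be K\"ahler forms on $B_2$, with $\chi'$ smooth, such that
\[
\|\omega'-\omega_E\|_{C^{2,\gamma}}\le\eps,\qquad\chi'\ge\omega_E/K,\qquad\|\chi'\|_{C^1}\le K .
\]
Then the blowup of $B_2$ carries K\"ahler forms $\tilde\omega\in C^{2,\gamma}$ and $\tilde\chi\in C^\infty$ such that:
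\begin{enumerate}
\item $\tilde\omega-\pi^*\omega'$ and $\tilde\chi-\pi^*\chi'$ are supported over $B_1$, represent $-\eps^2[D]$, and differ by $dd^c$ of a compactly supported function;
\item $\cF'(\tilde\omega,\tilde\chi)=\pi^*\cF'(\omega',\chi')-f$, where $f$ is supported in $B_1\setminus B_{1/2}$ and
\[
\|f\|_{C^\gamma}\le C\eps^{2n-2},\qquad\int f=2\pi n(n-1)\eps^{2n-2}+r^2(a-s)\eps^{2n}.
\]
\end{enumerate}
Here $C=C(K,n,s)$. For fixed $\eps$ and $r$, the form $f\in C^0$ depends continuously on $(\omega',\chi',a)\in C^2\times C^0\times\mathbb R$.
\end{lem}

\begin{proof}
Let $\eta=dd^c(|Z|^2+\Gamma)$ be the scalar flat Burns--Simanca metric in the class $-[D]$. The function $\Gamma-\frac1{2\pi}\log|Z|^2$ is smooth on the blowup, and $\Gamma=O(|Z|^{4-2n})$ at infinity, with the corresponding bounds on derivatives. Put
\[
\Gamma_\eps=\eps^2\Gamma(Z/\eps),\qquad\eta_\eps=dd^c(|Z|^2+\Gamma_\eps),\qquad\rho=(|Z|^2+\eps^2)^{1/2}.
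\]
Let $C^{j,\gamma}_\delta$ be the space of $\psi$ for which $\rho^{-\delta}\psi$ is bounded in $C^{j,\gamma}$ of the metric $\rho^{-2}\eta_\eps$. For $4-2n<\delta<0$, the linearized scalar curvature operator $L_\eps:C^{4,\gamma}_\delta\to C^{0,\gamma}_{\delta-4}$ of $\eta_\eps$ is an isomorphism (\cite{AP}, \cite[Chapter 8]{Sz}). By scaling, the norm of its inverse does not depend on $\eps$. We take $\delta=5-2n$.

Let $\zeta$ be a cutoff which equals $1$ on $B_{1/2}$ and is supported in $B_1$. For $K_1$ large in terms of $K$, the form
\[
\tilde\chi=\pi^*\chi'+\frac{\eps^2}{2\pi}\,dd^c\Big(\zeta\big(Z/(K_1\eps)\big)\log|Z/\eps|^2\Big)
\]
extends across $D$ as a K\"ahler form. Over $B_2$ define
\[
\mathcal N(\psi)=\Big[\cF'\big(\eta_\eps+\pi^*(\omega'-\omega_E)+dd^c\psi,\ \tilde\chi\big)-\pi^*\cF'(\omega',\chi')\Big]\Big/\eta_\eps^n .
\]
We estimate $\mathcal N(0)$ in scale invariant norms. Where $\rho/\eps$ is large, $\eta_\eps-\omega_E=O((\eps/\rho)^{2n-2})$ and $\omega'-\omega_E=O(\eps)$. The scalar curvature part of $\mathcal N(0)$ vanishes if either of these perturbations does. It is therefore $O(\rho^{-2}\eps(\eps/\rho)^{2n-2})$. Where $\rho/\eps$ is bounded it is $O(\eps^{-1})$, which is the same bound. The remaining part is $O(r^2(\eps/\rho)^{2n-2})$. Since $\eps\le\rho\le3$, we get
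\[
\|\mathcal N(0)\|_{C^{0,\gamma}_{1-2n}}\le C\eps^{2n-2}.
\]

If $\|\psi\|_{C^{4,\gamma}_{5-2n}}\le C_1\eps^{2n-2}$, then $dd^c\psi=O(C_1\eps)$. So on this ball the derivative of $\mathcal N$ differs from $L_\eps$ by an operator of norm $O(C_1\eps)$. For $C_1$ large and $\eps$ small, the map
\[
\psi\longmapsto L_\eps^{-1}\Big(\zeta(Z/2)\,\big(L_\eps\psi-\mathcal N(\psi)\big)\Big)
\]
is thus a contraction of the ball. Its fixed point satisfies $\mathcal N(\psi)=0$ over $B_1$. Set
\[
\tilde\omega=\pi^*\omega'+dd^c\big(\zeta\,(\Gamma_\eps+\psi)\big),
\]
extended across $D$. On $B_1\setminus B_{1/2}$ the added potential is $O(\eps^{2n-2})$ in $C^{4,\gamma}$, which gives the bound on $f$.

The form $\mathrm{Ric}(\tilde\omega)-\pi^*\mathrm{Ric}(\omega')$ is compactly supported and represents $-2\pi(n-1)[D]$. Closed forms pulled back from $B_2$ are exact, and $(-[D])^n=-1$. This gives $\int f$. Continuity follows from the uniqueness of the fixed point and the Arzel\`a--Ascoli theorem.
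\end{proof}

\subsection{Blowing up many points}

\begin{prop}\label{singular}
There are a blowup $\pi:M\to X$ at finitely many points of $X^*$, a smooth K\"ahler form $\tilde\chi\in\pi^*[\chi]-\sum e_i[D_i]$ with $e_i\in\mathbb Q$, and an admissible $\tilde\omega=\tilde\chi+dd^c\tilde\varphi$, such that $\cF_a(\tilde\omega,\tilde\chi)=0$ on $M\setminus\{o\}$ for some $a$.
\end{prop}

\begin{proof}
Take $\omega_*$ and $h$ from Proposition \ref{base}, and measure distances with $\omega_*$. For small $r$, choose a maximal $20r$-separated set $\{p_i\}$ in the support of $h$. Partition the support into measurable sets $U_i\subset B(p_i,21r)$. Choose rational $e_i>0$ with
\[
r^{2n+1}\le2\pi n(n-1)\,e_i^{n-1}-\int_{U_i}h\le2r^{2n+1},
\]
and put $\eps_i=\sqrt{e_i}/r$. Then $C^{-1}r^3\le\eps_i^{2n-2}\le Cr^2$. In particular $\eps_i\to0$ and $r/\eps_i\to0$, uniformly in $i$, as $r\to0$.

Fix a compact neighbourhood in $X^*$ of the support of $h$. For a constant $A$ chosen below, let $\mathcal G$ be the set of $(n,n)$-forms $g$ supported in this neighbourhood and satisfying
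\[
\|g\|_{C^0}+r^\gamma[g]_{C^\gamma}\le A,\qquad\|g\|_\cY\le Ar .
\]
This set is nonempty, convex, and compact in $C^0$. We construct a continuous map from $\mathcal G$ to itself. The constants $C$ below are independent of $A$, provided that $r$ is small in terms of $A$.

Fix holomorphic charts of uniformly bounded geometry at the points $p_i$, in which $\omega_*(p_i)$ is Euclidean. Given $g\in\mathcal G$, translate the $i$-th chart so that it is centred at $T_g(p_i)$, and magnify it by $1/r$. The resulting balls $B_3$ are disjoint. On each of them put
\[
\omega'=r^{-2}(\omega_*+dd^cu_g),\qquad\chi'=r^{-2}\chi .
\]
By \eqref{baseeq}, $\omega'$ has a potential within $C_Ar$ of $|Z|^2$ in $C^{2,\gamma}(B_3)$, and $\|R_{\omega'}\|_{C^\gamma}\le C_Ar^2$. We apply Schauder estimates first to $\Delta_{\omega'}\log\det\omega'=-R_{\omega'}$, and then to the differentiated Monge--Amp\`ere equation. They give
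\[
\|\omega'-\omega_E\|_{C^{2,\gamma}(B_2)}\le C_Ar\le\eps_i .
\]
So Lemma \ref{surgery} applies with $\eps=\eps_i$, $a=a_g$ and a fixed $K$. Returning to the original scale multiplies $f$ by $r^{2n-2}$. We obtain forms $f_i$ on $X$ with disjoint supports and
\[
\|f_i\|_{C^0}+r^\gamma[f_i]_{C^\gamma}\le Cr^{-2}\eps_i^{2n-2}\le C,\qquad\int f_i=\int_{U_i}h+O(r^{2n+1}).
\]
Define
\[
\mathcal S(g)=\sum_if_i-(T_g)_*h .
\]
Then $\|\mathcal S(g)\|_{C^0}+r^\gamma[\mathcal S(g)]_{C^\gamma}\le C$. Each form $f_i-(T_g)_*(1_{U_i}h)$ is bounded by $C$, has integral $O(r^{2n+1})$, and is supported in $B^i=B(T_g(p_i),30r)$. For a test function $v$, the Poincar\'e inequality and the bounded overlap of the balls $B^i$ give
\[
\Big|\int v\,\mathcal S(g)\Big|\le Cr\sum_i\int_{B^i}(|v|+|\nabla v|)\le Cr\|v\|_{W^{1,1}(\bigcup B^i)} .
\]
Hence $\|\mathcal S(g)\|_\cY\le Cr$. We fix $A$ larger than these constants, and then fix $r$ small. Then $\mathcal S$ maps $\mathcal G$ to itself.

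If $g_j\to g$ in $\mathcal G$, then the corresponding forms $\omega'$ converge in $C^0$ by Proposition \ref{base}, and hence in $C^2$ by the uniform $C^{2,\gamma}$ bound. So $\mathcal S$ is continuous, and Schauder's theorem gives a fixed point $g$. For this $g$, perform all the surgeries of Lemma \ref{surgery}. By \eqref{baseeq}, the resulting forms satisfy
\[
\cF_{a_g}(\tilde\omega,\tilde\chi)=\pi^*\Big((T_g)_*h+g-\sum_if_i\Big)=0 .
\]
By interior regularity, $\tilde\omega$ is smooth on $M\setminus\{o\}$ and admissible.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Take $M,\tilde\chi,\tilde\omega,\tilde\varphi$ from Proposition \ref{singular}, starting from a rational class if $X$ is projective. From now on write $\chi$ for $\tilde\chi$, use it as the reference metric, and let $\mu=\chi^k$ and $t=t_0$. The dilation $\Theta_\tau$ multiplies Euclidean volume by $\tau^{k\alpha+b\beta}=\tau^{n+S}$. Hence $\tilde\omega^n/\chi^n$ is comparable to $\Phi^{-S}$ near $o$, and $\tilde\varphi$ is not smooth.

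We smooth $\tilde\omega$ at scale $\tau$. On $\{\Phi\le1\}$ take a regularized maximum of $\Phi$ and $\frac12+\delta(|z|^2+|w|^2)$ with $\delta$ small. This gives a smooth strictly plurisubharmonic function $\hat\Phi$ on $\C^n$ which equals $\Phi$ on $\{\Phi\ge1\}$. Let $\zeta$ be a smooth function which vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. On $\{\Phi\le3\tau\}$, replace the local potential $\Psi$ of $\tilde\omega$ by the function $\Psi_\tau$ defined by
\[
\tau^{-1}\Psi_\tau\circ\Theta_\tau=\hat\Phi+\zeta(\Phi)\,\big(\tau^{-1}\Psi\circ\Theta_\tau-\Phi\big).
\]
The right side converges smoothly to $\hat\Phi$ on $\{\Phi\le3\}$. For small $\tau$ we thus obtain smooth K\"ahler metrics $\omega_\tau=\chi+dd^c\varphi_\tau$ on $M$, with $\varphi_\tau\to\tilde\varphi$ uniformly. By \eqref{scale},
\[
\int_M|\cF_a(\omega_\tau,\chi)|=O(\tau^{n-1}).
\]
The integral of $\cF_a(\omega_\tau,\chi)$ does not depend on $\tau$, so it is zero. This means that $a=s\underline\mu-\underline R$. Hence $\tilde\varphi$ solves \eqref{path} away from $o$, which proves (3), and $\err(\varphi_\tau)\to0$. Proposition \ref{criterion}(1) now proves (2).

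Since $\chi_0^k\wedge\eta^{n-k}>0$ for every K\"ahler form $\eta$, the same scaling gives
\[
\frac{\chi^k\wedge\omega_\tau^{n-k}}{\omega_\tau^n}\ge\frac1{C\max(\Phi,\tau)}
\]
on a fixed neighbourhood of $o$. Choose $\tau_0$ so small that this ratio is at least $2n^2$ on $\{\Phi\le3\tau_0\}$ for all $\tau\le\tau_0$. Outside this set $\omega_\tau=\omega_{\tau_0}$. Therefore
\[
\Big(\omega_{\tau_0}^k+\frac1{2n^2}\chi^k\Big)\wedge\omega_\tau^{n-k}\ge\omega_\tau^n\qquad\text{on }M,\text{ for all }\tau\le\tau_0 .
\]
By Proposition \ref{criterion}(2), $E_{\mu,t_0}$ is coercive. The functional $E_{\mu,0}=I_{\chi^k}-I$ is coercive by \eqref{IJ}, and $E_{\mu,t}$ is affine in $t$. This proves (1). \qed

\end{document}
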